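\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Bez}{\operatorname{Bez}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Span}[1]{\langle#1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Circumscribed simplices and generic identifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N07; Secondary 14N05, 14M17, 15A69}
\keywords{Secant varieties, identifiability, varieties of minimal degree, Bezoutians, Poncelet porism}

\begin{abstract}
We classify the generically identifiable Segre products $Y\times Z$, where $Y$ is an arbitrary projective variety and $Z$ is a hypersurface with $\dim Z\geq\codim Y$. The classification contains a new infinite series of identifiable homogeneous varieties. The format $(2,2,2,3)$, so far known as an isolated case, is a member of this series.
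\end{abstract}

\maketitle

\section{Introduction}

Writing a tensor as a sum of tensors of rank one is a way to recover the hidden parameters of a model, in statistics as well as in signal processing, \cite{AMR}, \cite{KB}. The summands are meaningful when the shortest such expression is unique. If they are taken on a variety $X\subset\p(V)$ and uniqueness holds for the general element of $V$, then $X$ is called \emph{generically identifiable}. In classical terms, the elements of $V$ have a canonical form.

Below the generic rank, uniqueness is to a large extent a consequence of non defectiveness, \cite{CM2}, \cite{MM}. At the generic rank it is exceptional. For symmetric tensors the only cases are binary forms of odd degree, ternary quintics and quaternary cubics, \cite{Me}, \cite{GM}. Casarotti and Mella \cite{CM1} used the Noether--Fano inequalities to exclude the Segre--Veronese varieties with $d_i>n_i+1$ for all $i$ and expected rank bigger than twice the dimension. Their method does not reach varieties covered by lines, where almost all known canonical forms are found.

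Among the known infinite series are the matrix pencils of Weierstrass and Kronecker, the Edge varieties \cite{CMR}, and the scrolls and Castelnuovo surfaces of \cite{CR}. Another one comes from a long linear factor: if $Y$ has codimension $r-1$, then a general tensor has $\binom{\deg Y}{r}$ decompositions on $Y\times\p^{r-1}$, see \cite{BCO} for Segre varieties. So this product is identifiable exactly when $Y$ has \emph{minimal degree}, that is $\deg Y=\codim Y+1$. There are also a few isolated examples. The formats $(3,4,5)$ and $(2,2,2,3)$ were discovered by numerical homotopy in \cite{HOOS}, and a vector of three ternary forms was found in \cite{AGMO}. See also \cite{Ha} for a related construction on $\C^4\otimes\bigwedge^2\C^6$.

Here we solve the problem when the long factor is a hypersurface. No assumption is made on singularities, defectiveness or weak defectiveness.

\begin{thm}\label{main}
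Let $Y\subset\p(W)$ and $Z\subset\p(B)$ be irreducible non-degenerate varieties of positive dimension, with $Z$ a hypersurface. Assume that $\codim Y\leq\dim Z$ or that $Y$ is a curve. Then $Y\times Z\subset\p(W\otimes B)$ is generically identifiable if and only if the following conditions hold:
\begin{itemize}
\item[i)] $Z$ is a quadric;
\item[ii)] $Y$ has minimal degree, and this degree is odd;
\item[iii)] $\codim Y=\dim Z$ or $Y$ is a curve.
\end{itemize}
In this case the generic rank is $\deg Y+1$.
\end{thm}

The existence part is new mainly for $\dim Y\geq2$. For the scrolls $\p^1\times\p^{a-1}$ it gives canonical forms for a two parameter family of irreducible representations.

\begin{thm}\label{series}
Let $a,e$ be positive integers with $r:=ae+1\geq3$, and let $q$ be a non-degenerate quadratic form on $\C^r$. Consider the expressions
$$T=\sum_{i=1}^{r}\ell_i^{\,e}\otimes w_i\otimes z_i\ \in\ \Sym^e\C^2\otimes\C^a\otimes\C^{r},\qquad q(z_i)=0 .$$
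If $ae$ is odd, the general tensor has exactly one such expression. It is computed by linear algebra and by factoring one binary form of degree $r$. If $ae$ is even, the tensors of this form are dense in a hypersurface, and the general one has a one dimensional family of such expressions.
\end{thm}

For $(a,e)=(3,1)$ the quadric is $\p^1\times\p^1$, and we obtain a computer free proof of the identifiability of the format $(2,2,2,3)$. For $(a,e)=(5,1)$ it is the Grassmannian of lines in $\p^3$. Hence a general element of $\C^2\otimes\C^5\otimes\bigwedge^2\C^4$ is uniquely a sum of six tensors $\ell\otimes w\otimes(x\wedge y)$.

We do not obtain the classification of all identifiable Segre--Veronese varieties, which is the problem behind \cite{CM1}. Our arguments give no information when $\dim Y\geq 2$ and $\codim Y>\dim Z$.

The paper is organized as follows. Section~\ref{sec:not} fixes the notation. In Section~\ref{sec:simp} we identify decompositions with simplices inscribed in a curve and circumscribed to the envelope $Z$. For a rational normal curve and a quadric, the Bezoutian turns this quadratic condition into a linear one, see Proposition~\ref{kernel}. In Section~\ref{sec:deg} we bound the number of decompositions from below by degenerations and a parity argument, and we prove the two theorems.

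\section{Notation}\label{sec:not}

The ground field is $\C$, and $\p(V)$ is the space of lines in $V$. Projective varieties are irreducible, reduced, non-degenerate and of positive dimension. In particular a hypersurface has degree at least $2$. For $X\subset\p(V)$ we denote by $\widehat X\subset V\setminus\{0\}$ the punctured affine cone, and by
$$\sigma_h:\widehat X^{h}\to V,\qquad (x_1,\dots,x_h)\mapsto x_1+\dots+x_h$$
the sum map. A \emph{decomposition of length $h$} of $v\in V$ is a point of $\sigma_h^{-1}(v)$, taken up to order. The secant variety $\Sec_h(X)$ is the projectivization of the closure of the image of $\sigma_h$.

\begin{dfn}
The \emph{generic rank} of $X$ is the least $g$ such that $\sigma_g$ is dominant. The variety $X$ is \emph{generically identifiable} if a general $v\in V$ has only one decomposition of length $g$.
\end{dfn}

\begin{dfn}
The variety $X$ is \emph{perfect} if $r(X):=\dim V/(\dim X+1)$ is an integer. In this case $\nu(X)$ denotes the number of decompositions of length $r(X)$ of a general $v\in V$.
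\end{dfn}

\begin{rem}\label{general}
Let $X$ be perfect and $r=r(X)$. The source and the target of $\sigma_r$ have the same dimension. Hence $\deg\sigma_r=r!\,\nu(X)$, and $\nu(X)=0$ if and only if $\sigma_r$ is not dominant. Moreover all the decompositions of a general $v$ lie in any prescribed dense open subset of $\widehat X^r$.

By a dimension count, a variety is generically identifiable if and only if it is perfect and $\nu(X)=1$. Its generic rank is then $r(X)$.
\end{rem}

Our degenerations rest on a standard fact: an isolated zero of a holomorphic map from an $N$-dimensional manifold to $\C^N$ persists under small deformations, and the nearby zeros are isolated. Deforming the vector $v$, we get the following.

\begin{lem}\label{persist}
Let $X$ be perfect and $r=r(X)$. Suppose that some $v\in V$ has $k$ distinct decompositions, made of smooth points of $\widehat X$, which are isolated in $\sigma_r^{-1}(v)$. Then $\nu(X)\geq k$.
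\end{lem}

We will use two known results.

\begin{thm}[\cite{CJ}, {\cite[Theorem 6.1]{CR}}]\label{curves}
Let $C\subset\p^{2h-1}$ be a curve. Then $\nu(C)\geq1$, with equality if and only if $C$ is a rational normal curve.
\end{thm}

\begin{thm}[Springer, {\cite[VII.2.7]{La}}]\label{springer}
An anisotropic quadratic form over a field of characteristic different from $2$ remains anisotropic over every extension of odd degree.
\end{thm}

\section{Inscribed and circumscribed simplices}\label{sec:simp}

In this section we reduce the problem to the case where $Y$ is a curve. Then we solve it explicitly for a rational normal curve and a quadric.

\begin{dfn}
Let $B$ be a vector space of dimension $r$. A \emph{simplex} in $\p(B^*)$ is a set of $r$ linearly independent points $[u_1],\dots,[u_r]$. It is \emph{inscribed} in a subset $S\subset\p(B^*)$ if all these points lie on $S$. It is \emph{circumscribed} to $Z\subset\p(B)$ if the dual basis $z_1,\dots,z_r\in B$ lies in $\widehat Z$.
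\end{dfn}

The $z_i$ are the equations of the facets of the simplex, so $Z$ is regarded as a family of hyperplanes.

\begin{lem}\label{simplices}
Let $Y\subset\p(W)$ and $Z\subset\p(B)$ be varieties with $\codim Y=\dim Z$ and $r:=\dim B\leq\dim W$. Then $X=Y\times Z$ is perfect and $r(X)=r$.
\begin{itemize}
\item[i)] Let $v\in W\otimes B$ be injective as a map $B^*\to W$, and set $S_v=v^{-1}(Y)\subset\p(B^*)$. The decompositions of $v$ of length $r$ are in bijection with the simplices inscribed in $S_v$ and circumscribed to $Z$.
\item[ii)] If $Z\neq\p(B)$ and $S\subset\p^{r-1}$ is the section of $Y$ by a general linear space of dimension $r-1$, then $\nu(Y\times Z)=\nu(S\times Z)$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\dim X+1=\dim Y+\codim Y+1=\dim W$, so $r(X)=r$.

Let $v=\sum_{i=1}^r y_i\otimes z_i$. Since the matrix $v$ has rank $r$, the $z_i$ form a basis of $B$. The dual basis satisfies $v(u_i)=y_i$, so it gives a simplex as required. Conversely such a simplex gives the decomposition $v=\sum v(u_i)\otimes z_i$. This proves i). Note that the bijection is continuous in both directions.

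In ii) the section $S$ has dimension $\codim Z>0$, so it is irreducible, reduced and non-degenerate. To choose a general $v$ is to choose a general subspace $U\subset W$ of dimension $r$ and a general isomorphism $B^*\to U$. By i), this isomorphism has the same decompositions on $(Y\cap\p(U))\times Z$ as $v$ has on $Y\times Z$.
\end{proof}

If $C\subset\p^{r-1}$ is a curve and $Z$ is a hypersurface of any dimension, then $C\times Z$ is perfect and $r(C\times Z)=r$. The dimension of $Z$ can be normalized.

\begin{lem}\label{normalize}
Let $C\subset\p^{r-1}$ be a curve and $Z\subset\p(B)$ a hypersurface of degree $k$.
\begin{itemize}
\item[i)] If $r=2$ then $\nu(C\times Z)=\binom k2$.
\item[ii)] If $r\geq3$ there is a hypersurface $Z'\subset\p^{r-1}$ of degree $k$ with $\nu(C\times Z')=\nu(C\times Z)$.
\end{itemize}
\end{lem}

\begin{proof}
Assume first that $\dim B\geq r$. Since $\codim Z=1=\dim C$, Lemma~\ref{simplices} applies with the two factors exchanged. For $r=2$ the simplices are the pairs among the $k$ points of $Z$ on a general line. For $r\geq3$ we take as $Z'$ a general linear section of $Z$.

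If $\dim B<r$, let $Z'\subset\p(B\oplus B')=\p^{r-1}$ be the cone over $Z$. We argue as in Verra's construction, see \cite{CMR}, \cite{HR}. Let $(v,v')\in\C^r\otimes(B\oplus B')$ be general. By Remark~\ref{general}, each of its decompositions avoids the vertex of the cone, and hence projects to a decomposition of $v$. Again by Remark~\ref{general}, in each decomposition $v=\sum u_i\otimes z_i$ the $u_i$ form a basis of $\C^r$. So there are unique $z_i'\in B'$ with $v'=\sum u_i\otimes z_i'$, and the decomposition has exactly one lift.
\end{proof}

Let $S_m$ be the space of binary forms of degree $m$. The evaluation functionals describe the rational normal curve $R\subset\p(S_{r-1}^*)$. A simplex inscribed in $R$ is the zero set of a squarefree form $p=l_1\cdots l_r\in S_r$, with $l_i\in S_1$. Up to scalars its dual basis is
$$p_i:=p/l_i\in S_{r-1},\qquad i=1,\dots,r .$$

For $f,g\in S_r$ and $x=(x_0,x_1)$, $y=(y_0,y_1)$, the \emph{Bezoutian} is
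$$\Bez(f,g)=\frac{f(x)g(y)-f(y)g(x)}{x_0y_1-x_1y_0}\ \in\ \Sym^2S_{r-1}.$$
The induced linear map $\bigwedge^2S_r\to\Sym^2S_{r-1}$ is injective, and both spaces have dimension $\binom{r+1}2$. So it is an isomorphism. This isomorphism is classical, as is its use for Poncelet curves of a conic, see \cite[Chapter 2]{Do}.

We view a quadratic form $q$ on $S_{r-1}$ as the linear form on $\Sym^2S_{r-1}$ that sends $f(x)f(y)$ to $q(f)$, and we set
$$\omega_q(f,g):=q(\Bez(f,g)).$$
Then $q\mapsto\omega_q$ is a linear isomorphism between the quadratic forms on $S_{r-1}$ and the alternating forms on $S_r$.

\begin{prop}\label{kernel}
Let $p\in S_r$ be squarefree. Then $q(p_i)=0$ for all $i$ if and only if $p\in\ker\omega_q$. In particular the simplices inscribed in $R$ and circumscribed to the quadric $(q=0)$ form a Zariski open subset, possibly empty, of the linear space $\p(\ker\omega_q)$.
\end{prop}

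\begin{proof}
Choose $l\in S_1$ not dividing $p$. Evaluating at the roots of $p$, one sees that $p,lp_1,\dots,lp_r$ are linearly independent. So they are a basis of $S_r$. We have
$$\Bez(p,lp_i)=p_i(x)p_i(y)\,\frac{l_i(x)l(y)-l_i(y)l(x)}{x_0y_1-x_1y_0}=\det(l_i,l)\,p_i(x)p_i(y).$$
Therefore $\omega_q(p,lp_i)=\det(l_i,l)\,q(p_i)$, with $\det(l_i,l)\neq0$. Since $\omega_q(p,p)=0$, the statement follows.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{smooth}
Let $r\geq3$. Let $Y\subset\p(W)$ be a variety of minimal degree $r-1$, let $Q\subset\p(B)=\p^{r-1}$ be a smooth quadric, and set $X=Y\times Q$.
\begin{itemize}
\item[i)] If $r$ is even, then $X$ is generically identifiable, of generic rank $r$.
\item[ii)] If $r$ is odd, then $\Sec_r(X)$ is a hypersurface. The decompositions of length $r$ of its general point are parametrized by a dense open subset of $\p^1$.
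\end{itemize}
\end{thm}

\begin{proof}
We have $\codim Y=r-2=\dim Q$ and $\dim W=\dim Y+r-1\geq r$, so Lemma~\ref{simplices} applies. Let $v=\sum_{i=1}^r y_i\otimes z_i$, with general $y_i\in\widehat Y$ and $z_i\in\widehat Q$.

A general linear space of dimension $r-1$ meets $Y$ in a non-degenerate curve of degree $r-1$, that is in a rational normal curve. Such a space is therefore spanned by $r$ points of $Y$. It follows that $U=\Span{y_1,\dots,y_r}$ is a general subspace, and that $Y\cap\p(U)$ is a rational normal curve.

Fix the $y_i$, and fix an isomorphism $U\cong S_{r-1}^*$ taking this curve to $R$. The $y_i$ are the roots of a squarefree $p\in S_r$. The tensor $v$ identifies $B$ with $U^*=S_{r-1}$, and takes $z_1,\dots,z_r$ to the basis dual to $y_1,\dots,y_r$. This basis consists of fixed multiples of the $p_i$.

The equation of $Q$ becomes a quadratic form $q$ on $S_{r-1}$, whose matrix in this basis is the Gram matrix of the $z_i$. Every invertible symmetric matrix with zero diagonal is the Gram matrix of a basis of isotropic vectors. As the $z_i$ are general, $q$ is general among the forms with $q(p_i)=0$ for all $i$. By Proposition~\ref{kernel}, $\omega_q$ is then general among the alternating forms having $p$ in the kernel. In other words it is a general alternating form on the $r$-dimensional space $S_r/\Span p$.

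Thus $\ker\omega_q$ has dimension $1$ for $r$ even and $2$ for $r$ odd. By Lemma~\ref{simplices} and Proposition~\ref{kernel}, the decompositions of $v$ form a non empty open subset of $\p(\ker\omega_q)$. Since $X$ is perfect with $r(X)=r$, both statements follow by counting dimensions.
\end{proof}

\begin{rem}\label{algorithm}
For $r$ even the decomposition of a general $v$ is found as follows. Parametrize the rational normal curve $S_v$. This identifies $B$ with $S_{r-1}$, and gives the skew symmetric matrix $\Omega$ of $\omega_q$ in the basis $x_0^{r-j}x_1^j$, $0\leq j\leq r$. It has odd size $r+1$ and corank one, so its kernel is generated by
$$p=\sum_{j=0}^r(-1)^j\Pf(\Omega_{j})\,x_0^{r-j}x_1^j ,$$
where $\Omega_j$ is obtained by deleting the $j$-th row and column. The roots of $p$ give the vectors $u_i\in B^*$. With $z_i$ the dual basis, we get $v=\sum v(u_i)\otimes z_i$.

Recovering the summands from the kernel of a matrix is the idea behind the methods of \cite{OO} and \cite{HOOS}. In those methods the matrix is linear in the tensor, whereas here it is not.
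\end{rem}

\begin{rem}
For $r=3$, part ii) of Theorem~\ref{smooth} is Poncelet's porism for triangles. The theorem says that the porism persists in every projective space of even dimension. In odd dimension, a rational normal curve and a general quadric admit exactly one simplex inscribed in the first and circumscribed to the second.
\end{rem}

\section{Degenerations and generic identifiability}\label{sec:deg}

In this section we study $\nu(C\times Z)$ for an arbitrary curve $C\subset\p^{r-1}$ and an arbitrary hypersurface $Z$. We begin with quadrics, which are now allowed to be singular.

\begin{prop}\label{parity}
Let $Y$ be a variety and $Q$ a quadric. If $X=Y\times Q\subset\p(V)$ is perfect, then $r(X)\,\nu(X)$ is even.
\end{prop}

\begin{proof}
Set $r=r(X)$, and assume as we may that $\nu(X)>0$. Let $\rho\geq3$ be the rank of $Q$. Let $K=\C(a_1,\dots,a_\rho)$, where the $a_i$ are indeterminates, and let $Q_K$ be the quadric $\sum_{i\leq\rho}a_ix_i^2=0$ in the ambient space of $Q$.

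The $K$-variety $X_K=Y_K\times Q_K$ becomes projectively equivalent to the base change of $X$ over $\overline K$. So it is geometrically integral, and its sum map has degree $r!\,\nu(X)$. Let $L$ be the subfield of $K(\widehat X_K^{\,r})$ fixed by the permutations of the last $r-1$ factors. Then
$$[L:K(V)]=r\,\nu(X).$$
The projection onto the first factor gives an $L$-point of $Q_K$ at which $x_1,\dots,x_\rho$ are not all zero. Hence the form $\sum_{i\leq\rho} a_ix_i^2$, in $\rho$ variables, is isotropic over $L$.

This form is anisotropic over $K(V)$, which is a field of rational functions over $\C$. Indeed, if the $f_i$ are polynomials, the non zero terms $a_if_i^2$ have distinct leading monomials. By Theorem~\ref{springer} the degree $[L:K(V)]$ is even.
\end{proof}

\begin{prop}\label{square}
Let $r=2h\geq4$, let $C\subset\p^{r-1}$ be a curve and let $Q\subset\p^{r-1}$ be a quadric. Then $\nu(C\times Q)\geq\nu(C)^2$.
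\end{prop}

\begin{proof}
Write $C\subset\p(U)$ and $Q\subset\p(U^*)$. Choose general vectors $a,b\in U$, and complete them to a basis $a,b,e_3,\dots,e_r$. With $\rho$ the rank of $Q$, consider the quadratic forms on $U^*$
$$q_\epsilon=ab+\epsilon(e_3^2+\dots+e_\rho^2).$$
For $\epsilon\neq0$ the quadric $Q_\epsilon=(q_\epsilon=0)$ is projectively equivalent to $Q$.

Take one of the $\nu(C)^2$ pairs of decompositions on $C$
$$a=u_1+\dots+u_h,\qquad b=u_{h+1}+\dots+u_r .$$
Since $(a,b)$ is general, the $u_i$ are smooth points of $\widehat C$ and form a basis of $U$. Different pairs give different simplices, because the pair is recovered by expanding $a$ and $b$ in the vertices.

Let $u_i(t_i)$ be a local parametrization of $C$ with $u_i(0)=u_i$, and let $z_1(t),\dots,z_r(t)$ be the basis dual to $u_1(t_1),\dots,u_r(t_r)$. Consider the $r$ equations in $r$ unknowns
\begin{equation}\label{eq:quad}
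q_\epsilon(z_i(t))=0,\qquad i=1,\dots,r .
\end{equation}
At $t=0$ we have $z_i(a)=1$ for $i\leq h$ and $z_i(b)=1$ for $i>h$. So, for $\epsilon=0$ and small $t$, the system says that $z_i(t)$ vanishes on $b$ for $i\leq h$ and on $a$ for $i>h$. Equivalently
$$a\in\Span{u_1(t_1),\dots,u_h(t_h)},\qquad b\in\Span{u_{h+1}(t_{h+1}),\dots,u_r(t_r)}.$$
The vectors $a$ and $b$ have finitely many decompositions of length $h$, hence $t=0$ is an isolated solution.

Therefore, for small $\epsilon\neq0$, system \eqref{eq:quad} has an isolated solution near $0$. The corresponding $z_i(t)$ are smooth points of $\widehat Q_\epsilon$, since $dq_0\neq0$ at $z_i(0)$. By Lemma~\ref{simplices} i), the identity of $U$, as an element of $U\otimes U^*$, has at least $\nu(C)^2$ isolated decompositions on $C\times Q_\epsilon$. We conclude by Lemma~\ref{persist}.
\end{proof}

For hypersurfaces of higher degree we degenerate the curve. Set
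$$\nu_r(Z):=\nu(R\times Z),$$
where $R\subset\p^{r-1}$ is the rational normal curve. By Remark~\ref{general}, for general $m_0,\dots,m_{r-1}\in B$ this is the number of solutions, up to order, of
\begin{equation}\label{eq:mom}
\sum_{i=1}^r t_i^{\,j}z_i=m_j,\qquad j=0,\dots,r-1,\qquad t_i\in\C,\ z_i\in\widehat Z .
\end{equation}
In each solution the $t_i$ are distinct and non zero, and the $z_i$ are smooth points.

\begin{lem}\label{toRNC}
For every curve $C\subset\p^{r-1}$ and every hypersurface $Z$ we have $\nu(C\times Z)\geq\nu_r(Z)$.
\end{lem}

\begin{proof}
A general point of $C$ is smooth and is not an inflection point. So, in suitable coordinates, $C$ has a local parametrization $(\gamma_0(t),\dots,\gamma_{r-1}(t))$ with $\gamma_j(t)=t^j+O(t^{j+1})$. The family
$$\gamma^\epsilon(t):=\bigl(\epsilon^{-j}\gamma_j(\epsilon t)\bigr)_{j=0,\dots,r-1}$$
extends holomorphically to $\epsilon=0$, where it equals $(1,t,\dots,t^{r-1})$. For $t$ in a fixed disc and small $\epsilon\neq0$, it parametrizes injectively an open piece of the smooth locus of a curve $C_\epsilon$ projectively equivalent to $C$.

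The solutions of \eqref{eq:mom} persist as isolated solutions of $\sum\gamma^\epsilon(t_i)\otimes z_i=(m_0,\dots,m_{r-1})$. Now apply Lemma~\ref{persist} to $C_\epsilon\times Z$.
\end{proof}

The next lemma is a counting version of the splitting arguments used for secant dimensions in \cite{AOP} and \cite{Dr}.

\begin{lem}\label{split}
For $a,b\geq2$ we have $\nu_{a+b}(Z)\geq\nu_a(Z)\,\nu_b(Z)$.
\end{lem}

\begin{proof}
In \eqref{eq:mom}, with $r=a+b$, write the first $a$ pairs $(t_i,z_i)$ as $(\epsilon^2s_i,\,x_i)$ and the last $b$ pairs as $(u_i,\,\epsilon^{2a-1}u_i^{-a}y_i)$. Choose general $w_j\in B$. Set $m_j=\epsilon^{2j}w_j$ for $j<a$, and $m_j=\epsilon^{2a-1}w_j$ for $j\geq a$. For $\epsilon\neq0$ the system becomes
\begin{align*}
\sum_{i=1}^a s_i^{\,j}x_i+\epsilon^{2(a-j)-1}\sum_{i=1}^b u_i^{\,j-a}y_i&=w_j, && 0\leq j<a,\\
\sum_{i=1}^b u_i^{\,j-a}y_i+\epsilon^{2(j-a)+1}\sum_{i=1}^a s_i^{\,j}x_i&=w_j, && a\leq j<a+b .
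\end{align*}
All the exponents of $\epsilon$ are positive. At $\epsilon=0$ we get two independent general systems of type \eqref{eq:mom}, of lengths $a$ and $b$. Their $\nu_a(Z)\nu_b(Z)$ pairs of solutions are isolated and have $u_i\neq0$, so they persist for small $\epsilon\neq0$.

The resulting decompositions are distinct, because the size of $|t_i|$ tells the two groups of summands apart. We conclude by Lemma~\ref{persist}.
\end{proof}

\begin{lem}\label{three}
If $\deg Z\geq3$ then $\nu_3(Z)\geq2$.
\end{lem}

\begin{proof}
By Lemma~\ref{normalize} we may assume that $Z$ is a plane curve. Here $R$ is a conic and $r=3$, so $\nu_3(Z)$ is even by Proposition~\ref{parity}. It remains to show that it is not zero. For this it is enough that three general tangent spaces of $R\times Z$ span $\C^3\otimes\C^3$.

Choose distinct $t_1,t_2,t_3\in\C$ and general points $c_1,c_2,c_3\in\widehat Z$. Let $\ell_i$ be an equation of the tangent line to $Z$ at $c_i$. A linear form on $\C^3\otimes\C^3$ is a polynomial $H(t)$ of degree at most $2$ with values in $(\C^3)^*$. It vanishes on the tangent space at $(t_i,c_i)$ if and only if $H(t_i)\in\Span{\ell_i}$ and $H'(t_i)(c_i)=0$.

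The first three conditions give
$$H(t)=\sum_{j=1}^3\alpha_j\,\ell_j\prod_{l\neq j}(t-t_l),\qquad \alpha_j\in\C.$$
The other three are linear equations in the $\alpha_j$. Their matrix has zero diagonal, and its $(i,j)$ entry is $(t_i-t_l)\,\ell_j(c_i)$ for $\{i,j,l\}=\{1,2,3\}$. Its determinant is $(t_1-t_2)(t_2-t_3)(t_3-t_1)\,\Delta$, where
$$\Delta=\ell_3(c_1)\ell_1(c_2)\ell_2(c_3)-\ell_2(c_1)\ell_3(c_2)\ell_1(c_3).$$

Choose coordinates $(x,y,z)$ with $c_1=(1,0,0)$, $c_2=(0,0,1)$, $\ell_1=z$ and $\ell_2=x$. Let $c_3=(x(s),1,z(s))$ move on $Z$. We may take for $\ell_3$ the form with coefficients $(z',\,zx'-xz',\,-x')$, and then
$$\Delta=z'x+x'z=(xz)'.$$
If $\Delta$ vanished identically, $Z$ would be contained in a conic $xz=\lambda y^2$. This is impossible since $Z$ is irreducible of degree at least $3$. Hence $H=0$.
\end{proof}

Putting these results together settles the case of curves.

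\begin{thm}\label{curvecase}
Let $C\subset\p^{r-1}$ be a curve and $Z$ a hypersurface of degree $k$. Then $\nu(C\times Z)=1$ if and only if $k=2$, $r$ is even and $C$ is a rational normal curve.
\end{thm}

\begin{proof}
Assume $k\geq3$. By Lemma~\ref{normalize} i) we have $\nu_2(Z)=\binom k2$. Write $r$ as a sum of $2$'s and at most one $3$. Lemmas~\ref{toRNC}, \ref{split} and \ref{three} give
$$\nu(C\times Z)\geq\begin{cases}\binom k2^{r/2}& \text{for $r$ even,}\\[3pt] 2\binom k2^{(r-3)/2}&\text{for $r$ odd.}\end{cases}$$
In both cases $\nu(C\times Z)\geq2$.

Assume $k=2$. If $r$ is odd, then $\nu(C\times Z)$ is even by Proposition~\ref{parity}. If $r=2$, then $C=\p^1$ and $\nu(C\times Z)=1$ by Lemma~\ref{normalize} i).

Let $r\geq4$ be even. By Lemma~\ref{normalize} ii) we may assume that $Z\subset\p^{r-1}$. If $C$ is not a rational normal curve, Proposition~\ref{square} and Theorem~\ref{curves} give $\nu(C\times Z)\geq4$. If $C$ is a rational normal curve, they give $\nu(C\times Z)\geq1$. In this last case, by Lemma~\ref{simplices} and Proposition~\ref{kernel}, the decompositions of a general tensor form an open subset of a projective space. They are finitely many, so there is exactly one.
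\end{proof}

We can now prove the statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
The curves of minimal degree in $\p^{r-1}$ are the rational normal curves, and they have degree $r-1$. So if $Y$ is a curve, the statement follows from Theorem~\ref{curvecase} and Remark~\ref{general}.

Assume $d:=\dim Y\geq2$ and $\codim Y\leq\dim Z$. Set $M=\dim W$, $A=\dim B$ and $X=Y\times Z$, so that $\dim Z=A-2$. Suppose that $X$ is generically identifiable, of generic rank $r$. Then
$$r(A+d-1)=MA,$$
and in particular $r<M$. A general element of $W\otimes B$ is a matrix of rank $\min\{M,A\}$, so $r\geq\min\{M,A\}$. It follows that $r\geq A$, and hence $M\geq A+d-1$. This means $\codim Y\geq\dim Z$. So condition iii) is necessary.

We may therefore assume that $\codim Y=\dim Z$. Then $M=A+d-1\geq A$. By Lemma~\ref{simplices} the variety $X$ is perfect, $r(X)=A$, and
$$\nu(X)=\nu(C\times Z),$$
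where $C\subset\p^{A-1}$ is a general curve section of $Y$. The curve $C$ is rational normal if and only if $\deg Y=A-1=\codim Y+1$. In that case $A$ is even if and only if $\deg Y$ is odd. Theorem~\ref{curvecase} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{series}]
Let $Y\subset\p(\Sym^e\C^2\otimes\C^a)$ be the image of $\p^1\times\p^{a-1}$ under $\mathcal O(e,1)$. It has degree $ae$ and codimension $ae-1$, so it has minimal degree $r-1$. The statement follows from Theorem~\ref{smooth} and Remark~\ref{algorithm}, once we check that $S_T$ can be parametrized by linear algebra.

The curve $S_T$ meets the general ruling of $Y$ in one point. This point is the solution $u$ of the linear system $T(u)\in\ell^{\,e}\otimes\C^a$, which has $ae=r-1$ equations in $r$ unknowns. Its maximal minors, as functions of $\ell$, give the parametrization after their common factor is removed.
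\end{proof}

\begin{rem}
By \cite{Me}, the general tangential projection of an identifiable variety of generic rank $r$ from $r-1$ points is birational. So, for $a$ and $e$ odd with $ae\geq3$, the divisors of type $(e,1,1)$ with $ae$ general double points define a birational map
$$\p^1\times\p^{a-1}\times Q^{ae-1}\dashrightarrow\p^{\,ae+a-1}.$$
The earlier instances of Theorem~\ref{main} that we know of are the Edge varieties $\p^1\times Q$ of \cite{CMR}, the surfaces $\p^1\times\p^1$ of bidegree $(2h-1,2)$ of \cite{CR}, and the format $(2,2,2,3)$ of \cite{HOOS}. The last one is the only one with $\dim Y\geq2$.
\end{rem}

\end{document}
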